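\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\CP}{{\bf CP}}
\newcommand{\RP}{{\bf RP}}
\newcommand{\id}{{\rm id}}
\newcommand{\Ham}{{\rm Ham}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\MS}{\medskip}
\newcommand{\NI}{\noindent}
\newcommand{\QED}{\hfill$\Box$\medskip}
\newenvironment{statement}[1]
  {\par\medskip\noindent{\bf #1.}\ \slshape}{\par\medskip}

\begin{document}

\title{Hofer's diameter and the Borsuk--Ulam theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\NI
This note gives a short proof of Polterovich's theorem [P] that a
normalized Hamiltonian which is at least $c$ along an equator of the
2-sphere generates a diffeomorphism of Hofer norm at least $c$.
The original argument rests on Lagrangian Floer homology. Later approaches
use Floer-theoretic spectral invariants [EP], [LZ] or Givental's nonlinear
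Maslov index [Gi], [B], [BZ]. We use instead a single minimax on a sphere
of trigonometric polynomials, in the variational setting of
Fortune--Weinstein [FW] and Chang--Jiang [CJ]. No holomorphic curves,
generating functions or homology groups appear. The relation to earlier
work is described in section 6.

\MS

{\bf 1.} Let $\Omega$ be an area form on $S^2$. A {\it Hamiltonian} is a
smooth function $H:S^2\times[0,1]\to\R$. We write $H_t=H(\cdot,t)$, and
the {\it trajectories} of $H$ are the solutions of
$\Omega(\cdot,\dot x)=dH_t$. Let $\cal F$ consist of the Hamiltonians which
are smooth on $S^2\times S^1$, where $S^1=\R/\Z$, and have zero mean over
$S^2$ for each $t$. The Hofer norm of $\phi\in\Ham(S^2)$ is
$$\rho(\id,\phi)=\inf_G\int_0^1\max_{S^2}|G_t|\,dt,$$
where $G\in\cal F$ runs over the Hamiltonians with time-one map $\phi$.
An {\it equator} is a simple closed curve whose two complementary discs
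have the same area.

\begin{statement}{Theorem 1.A}
Let $L$ be an equator, and let $F,G\in\cal F$ have the same time-one map
$\phi$. Then
$$\int_0^1\max_{S^2}G_t\,dt\ \ge\ \int_0^1\min_L F_t\,dt .$$
In particular, if $F\ge c$ on $L\times S^1$, then $\rho(\id,\phi)\ge c$.
\end{statement}

\begin{statement}{Corollary 1.B}
The Hofer norm is unbounded on $\Ham(S^2)$.
\end{statement}

\NI
The corollary follows because a function of zero mean can be as large as
we please on $L$. Since $\min G_t\le 0$, both statements also hold for the
norm defined by $\max G_t-\min G_t$.

Besides elementary analysis and the choice of coordinates in section 7,
the proof uses two classical facts.

\MS

\NI
(i) (Borsuk--Ulam) If $k\le m$, every odd continuous map $S^m\to\R^k$
has a zero.

\MS

\NI
(ii) (Smale [Sm], Moser [M]) $\pi_1(\Ham(S^2))=\Z_2$. This is used in [P]
as well.

\MS

{\bf 2.} As in [P], the theorem comes from a statement about loops.

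\begin{statement}{Lemma 2.A}
If the time-one map of $H\in\cal F$ is the identity, then
$\int_0^1\min_L H_t\,dt\le 0$ for every equator $L$.
\end{statement}

\NI
{\it Proof of Theorem 1.A:} Let $f_t,g_t$, $t\in\R$, be the flows of $F$
and $G$. Since $f_{t+1}=f_t\phi$ and $g_{t+1}=g_t\phi$, the path
$h_t=f_tg_t^{-1}$ is 1-periodic. It is generated by
$H_t=F_t-G_t\circ h_t^{-1}$, and $H\in\cal F$. We have
$\min_L H_t\ge\min_L F_t-\max_{S^2}G_t$. Integrate and apply 2.A.
\QED

{\bf 3.} Let $\la\cdot,\cdot\ra$ be the real scalar product on $\C^2$, let
$S^3$ be the unit sphere, and let $p:\C^2\setminus\{0\}\to\CP^1$ be the
projection. In proving 2.A we may assume (see section 7) that
$S^2=\CP^1$, that $L=\RP^1=p(\R^2\setminus\{0\})$, and that $\Omega$ is
the Fubini--Study form, normalized by
$$\Omega(p_*u,p_*v)=2\la iu,v\ra\qquad\mbox{for }u,v\in T_zS^3 .$$
The {\it action} of a smooth path $z:[0,1]\to S^3$ is
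$$A_H(z)=\int_0^1\big(\la i\dot z,z\ra+H_t(pz)\big)\,dt .$$
For a real function $\theta(t)$, differentiation gives
\begin{equation}\label{phase}
A_H(e^{i\theta}z)=A_H(z)-\theta(1)+\theta(0).
\end{equation}
Call $z$ a {\it chord} of $H$ if $z(0),z(1)\in\R^2$ and $pz$ is a
trajectory of $H$.

\begin{statement}{Lemma 3.A}
One can assign a real number $\ell(H)$ to every Hamiltonian $H$ so that

{\rm (a)} $\ell(0)=0$;

{\rm (b)} if $H\le K+\varepsilon$ for a constant $\varepsilon\ge0$, then
$\ell(H)\le\ell(K)+\varepsilon$;

{\rm (c)} $\ell(H)=A_H(z)$ for some chord $z$ of $H$.
\end{statement}

\NI
We construct $\ell$ in section 5. By (b), it is monotone and continuous
in the uniform norm.

\MS

{\bf 4.} To prove 2.A we follow $\ell$ along two families of Hamiltonians.
In both, the actions of all chords are known modulo $\pi$, so continuity
determines $\ell$.

\begin{statement}{Lemma 4.A}
Every Hamiltonian satisfies $\ell(H)\ge\int_0^1\min_L H_t\,dt$.
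\end{statement}

\NI
{\it Proof:} Take a smooth function $a(t)<\min_L H_t$. Choose a smooth
$\beta:S^2\to[0,1]$ which equals 1 on $L$ and is supported where
$H_t>a(t)$ for all $t$. Then $K=H-\beta\cdot(H-a)$ satisfies $K\le H$ and
$K_t|_L=a(t)$.

Let $s\in[0,1]$. As $sK_t$ is constant on $L$, its Hamiltonian vector
field is tangent to $L$. Thus every chord $z$ of $sK$ projects into $L$.
We can therefore write $z=e^{i\theta}u$, where $u$ is a path of unit
vectors in $\R^2$ and $\theta(0),\theta(1)\in\pi\Z$. Since
$\la i\dot u,u\ra=0$, we have $A_{sK}(u)=s\int_0^1a\,dt$. By (\ref{phase})
and (c), the continuous function
$$s\mapsto \ell(sK)-s\int_0^1a\,dt$$
takes values in $\pi\Z$. It vanishes at $s=0$, hence everywhere. So
$\ell(H)\ge\ell(K)=\int_0^1a\,dt$. Now let $a(t)$ tend uniformly to
$\min_L H_t$.
\QED

\begin{statement}{Lemma 4.B}
If $H\in\cal F$ generates a contractible loop in $\Ham(S^2)$, then
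$\ell(H)=0$.
\end{statement}

\NI
{\it Proof:} Join the constant loop to the given one by a smooth family of
loops $\{h^s_t\}$, $s\in[0,1]$, based at the identity. Let $H^s$ be their
Hamiltonians of zero mean, so that $H^0=0$ and $H^1=H$. Given $s$ and
$x\in S^2$, lift the closed trajectory $t\mapsto h^s_tx$ to a path $z$ in
$S^3$ with $z(1)=\pm z(0)$, and set
$$b(s,x)=A_{H^s}(z)\bmod\pi .$$
By (\ref{phase}) the choice of such a lift does not matter. Every chord of
$H^s$ is such a lift, because its endpoints are real unit vectors with
the same projection. It therefore suffices to show that $b\equiv0$.
Indeed, (c) then gives $\ell(H^s)\in\pi\Z$ for all $s$, and by continuity
$\ell(H)=\ell(0)=0$.

Locally in $(s,x)$ we can choose the lifts to be closed and to depend
smoothly on $(s,x)$. If $\xi$ is a variation of such a lift $z$ through
closed paths in $S^3$, integration by parts gives
$$dA_{H^s}(z)\,\xi=\int_0^1\big(dH^s_t(p_*\xi)-2\la i\xi,\dot z\ra\big)\,dt
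=0,$$
since $pz$ is a trajectory. Consequently $b$ does not depend on $x$, and
$$\frac{\partial b}{\partial s}
=\int_0^1\frac{\partial H^s_t}{\partial s}(h^s_tx)\,dt .$$
Average this over $x$. The maps $h^s_t$ preserve area and
$\partial H^s_t/\partial s$ has zero mean, so $\partial b/\partial s=0$.
Finally $b(0,x)=0$, as one sees from a constant lift.
\QED

\NI
{\it Proof of 2.A:} The Hamiltonian $H'_t=2H_{2t}$ generates the loop of
$H$ traversed twice, which is contractible by (ii). By 4.A and 4.B,
$$2\int_0^1\min_L H_t\,dt=\int_0^1\min_L H'_t\,dt\le\ell(H')=0 .$$
\QED

{\bf 5.} {\it Proof of 3.A:} Fix a smooth compactly supported function
$\chi:(0,\infty)\to[0,1]$ with $\chi(1)=1$. Put
$\hat H_t(z)=\chi(|z|)H_t(pz)$ and $\hat H_t(0)=0$. This function is
smooth on $\C^2\times[0,1]$, is bounded together with its gradient, and is
invariant under $z\mapsto e^{i\theta}z$. Replacing $H_t(pz)$ by
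$\hat H_t(z)$ extends $A_H$ to all smooth paths in $\C^2$.

Regard $E=L^2([0,1],\C^2)$ as a real Hilbert space, with scalar product
$(z,w)=\int_0^1\la z,w\ra dt$ and norm $\|\cdot\|$. Every $z\in E$ has an
orthogonal expansion
$$z(t)=\sum_{k\in\Z}e^{-i\pi kt}a_k,\qquad a_k\in\R^2,\qquad
\|z\|^2=\sum|a_k|^2 .$$
This is the Fourier series of the extension of $z$ to $[-1,1]$ by
$z(-t)=\overline{z(t)}$. Let $E_N$ be the subspace where $a_k=0$ for
$|k|>N$, and let $P_N$ be the orthogonal projection onto it. Paths in
$E_N$ have their endpoints in $\R^2$. The operator $z\mapsto i\dot z$
acts on $E_N$ by $a_k\mapsto\pi ka_k$, so on $E_N$ the action is the
smooth even function
$$A_H(z)=\sum_{|k|\le N}\pi k|a_k|^2+\int_0^1\hat H_t(z)\,dt .$$
Let $\Sigma_N$ be the unit sphere of $E_N$, and let
$\Sigma_N^-\subset\Sigma_N$ be the $(2N+1)$-dimensional sphere on which
$a_k=0$ for all $k>0$. Define
$$\ell_N(H)=\inf_\gamma\ \max_{\Sigma_N^-}\,A_H\circ\gamma,
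\qquad \ell(H)=\limsup_{N\to\infty}\ell_N(H),$$
where $\gamma$ runs over the odd continuous maps $\Sigma_N^-\to\Sigma_N$.

\MS

{\it Properties (a) and (b).} Taking $\gamma$ to be the inclusion shows
that $\ell_N(0)\le0$. On the other hand, by (i) the image of any $\gamma$
contains a point at which $(a_{-N},\dots,a_{-1})\in\R^{2N}$ vanishes. At
this point $A_0\ge0$. Hence $\ell_N(0)=0$. If $H\le K+\varepsilon$ with
$\varepsilon\ge 0$, then $A_H\le A_K+\varepsilon$, and so
$\ell_N(H)\le\ell_N(K)+\varepsilon$. In particular
$|\ell_N(H)|\le\max|H|$. Thus $\ell$ is finite and satisfies (a) and (b).

\MS

{\it Property (c).} The number $\ell_N=\ell_N(H)$ is a critical value of
$A_H$ on the compact manifold $\Sigma_N$. Otherwise, for some $\delta>0$,
the negative gradient flow would carry $\{A_H\le\ell_N+\delta\}$ into
$\{A_H\le\ell_N-\delta\}$. This flow consists of odd maps, so that would
contradict the definition of $\ell_N$. By the Lagrange multiplier rule
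there are $z_N\in\Sigma_N$ and $\mu_N\in\R$ with $A_H(z_N)=\ell_N$ and
\begin{equation}\label{galerkin}
i\dot z_N+\tfrac12P_N\nabla\hat H(z_N)=\mu_Nz_N .
\end{equation}
Here $\nabla\hat H(z)$ denotes the path $t\mapsto\nabla\hat H_t(z(t))$.
The scalar product of (\ref{galerkin}) with $z_N$ gives
$$\mu_N=\ell_N-\int_0^1\hat H_t(z_N)\,dt
+\tfrac12\big(\nabla\hat H(z_N),z_N\big).$$
So the $\mu_N$ are bounded, and by (\ref{galerkin}) so are the norms
$\|\dot z_N\|$. As $\|z_N\|=1$, the paths $z_N$ are equicontinuous and
uniformly bounded. Pass to a subsequence along which $\ell_N\to\ell(H)$,
$\mu_N\to\mu$, and $z_N\to z$ uniformly. Then $\|z\|=1$ and
$z(0),z(1)\in\R^2$.

The projections $P_N$ have norm one and converge pointwise to the identity,
so $P_N\nabla\hat H(z_N)\to\nabla\hat H(z)$ in $E$. By (\ref{galerkin})
the derivatives $\dot z_N$ converge in $E$ too. Integrating
(\ref{galerkin}) over $[0,t]$ and passing to the limit, we see that $z$ is
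a $C^1$, hence smooth, solution of
\begin{equation}\label{ode}
i\dot z+\tfrac12\nabla\hat H_t(z)=\mu z .
\end{equation}
Moreover $\dot z_N\to\dot z$ in $E$, whence $A_H(z)=\ell(H)$.

It remains to check that $z$ is a chord. The invariance of $\hat H$ gives
$\la\nabla\hat H_t(z),iz\ra=0$, so pairing (\ref{ode}) with $iz(t)$ yields
$\la\dot z,z\ra=0$. Thus $|z(t)|$ is constant, and it equals 1 because
$\|z\|=1$. Pairing (\ref{ode}) with any $\xi\in T_{z(t)}S^3$ now yields
$$dH_t(p_*\xi)=2\la i\xi,\dot z\ra=\Omega(p_*\xi,p_*\dot z).$$
Hence $pz$ is a trajectory of $H$.
\QED

{\bf 6. An extension and earlier work.}
Sections 3--5 apply equally to $\RP^n\subset\CP^n$. The tangency in 4.A
holds because $\RP^n$ is Lagrangian, and (i) is applied to maps from a
sphere of dimension $(n+1)(N+1)-1$ to $\R^{(n+1)N}$. Thus 2.A holds for
every loop of finite order in $\pi_1(\Ham(\CP^n))$. Gromov [Gr] showed
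that $\pi_1(\Ham(\CP^2))=\Z_3$, and with this input Theorem 1.A holds as
stated for $\RP^2\subset\CP^2$. The method depends on the linear model.
It does not give the generalization in section 6 of [P] to other monotone
Lagrangian submanifolds with non-zero Floer homology.

In [P] the counterpart of 2.A is turned into an intersection problem for
Lagrangian tori in $S^2\times T^*S^1$, which is solved by monotone Floer
homology and a product formula. The spectral invariants of [EP] and [LZ]
also require the construction of Floer homology. Holomorphic curves can be
avoided by using the quasimorphism which comes from Givental's index
[Gi], [B], [BZ], and this is the approach closest to ours. There one
builds generating functions for isotopies, takes an equivariant
cohomological index of their sublevel sets, shows that the result is
independent of the choices, and estimates its behaviour under composition.
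These steps are absent here because $\ell$ is defined directly from the
Hamiltonian. Monotonicity is then evident, and no composition law is
needed. We do not even need the sequence $\ell_N$ to converge.

The ingredients have the following origins. The reduction to loops is
Polterovich's, and 2.A is an integrated version of Lemma 3.B of [P].
Lifting to $\C^{n+1}$ and restricting the action to the unit sphere of
$L^2$ is the idea of [FW]. Real boundary conditions and the antipodal
symmetry were used in [CJ] and [Gi] to prove Arnold's conjecture for
$\RP^n$. The minimax over odd maps belongs to Lusternik--Schnirelmann
theory, and the Fourier truncation of the action goes back to Rabinowitz
[R]. Functions with properties like (a)--(c) are the action selectors of
Viterbo [V] and Hofer--Zehnder [HZ]. On aspherical manifolds, [AHS] shows
that such a short list of properties already makes Hofer's metric
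unbounded. Lemmas 4.A and 4.B adapt standard arguments about selectors;
compare Lagrangian control in [LZ] and the treatment of loops in [Sc].
The contribution of this note is the observation that the elementary
minimax of section 5 is a selector for the equator, and that it suffices
for the sharp bound 1.A.

\MS

{\bf 7.} {\it The choice of coordinates in section 3:}
This is Moser's argument [M]. Write $\Omega_0$ for the Fubini--Study form
of section 3, and suppose first that $L$ is smoothly embedded. By the
Schoenflies theorem we can identify $(S^2,L)$ with $(\CP^1,\RP^1)$ so that
$\Omega$ and $\Omega_0$ define the same orientation. Multiplying $\Omega$
and $H$ by the same positive constant does not change the flow, so we may
assume that the total areas agree. Then $\Omega-\Omega_0=d\lambda$. As $L$
is an equator for both forms, Stokes' formula gives $\int_L\lambda=0$.
After subtracting an exact form we may assume that $\lambda$ vanishes on
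$TL$. The forms $\Omega_s=\Omega_0+s\,d\lambda$, $s\in[0,1]$, are area
forms, and the vector fields $X_s$ defined by
$\Omega_s(X_s,\cdot)=-\lambda$ are tangent to $L$. Their time-one map
preserves $L$ and pulls $\Omega$ back to $\Omega_0$, as required.

If $L$ is only continuous, every neighbourhood $U$ of $L$ contains a
smooth equator $L'$. Indeed, choose a smooth closed disc in each component
of $S^2\setminus L$, so large that the annulus between the two discs lies
in $U$. Each disc has less than half of the total area, so one of the
parallel circles of the annulus is an equator. Given $\varepsilon>0$, for
small $U$ we have $\min_L H_t\le\min_{L'}H_t+\varepsilon$ for all $t$.
Hence 2.A for smooth equators implies 2.A for $L$.
\QED

\bigskip

\NI
{\bf References}
\bigskip

\NI
[AHS] A.~Abbondandolo, C.~Haug and F.~Schlenk, A simple construction of an
action selector on aspherical symplectic manifolds, arXiv:1902.00731.
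\MS

\NI
[B] G.~Ben Simon, The nonlinear Maslov index and the Calabi homomorphism,
{\it Commun. Contemp. Math.} {\bf 9} (2007), 769--780.
\MS

\NI
[BZ] M.~S.~Borman and F.~Zapolsky, Quasimorphisms on contactomorphism
groups and contact rigidity, {\it Geom. Topol.} {\bf 19} (2015), 365--411.
\MS

\NI
[CJ] K.-C.~Chang and M.-Y.~Jiang, The Lagrange intersections for
$(\CP^n,\RP^n)$, {\it Manuscripta Math.} {\bf 68} (1990), 89--100.
\MS

\NI
[EP] M.~Entov and L.~Polterovich, Calabi quasimorphism and quantum
homology, {\it Int. Math. Res. Not.} (2003), no.~30, 1635--1676.
\MS

\NI
[FW] B.~Fortune and A.~Weinstein, A symplectic fixed point theorem for
complex projective spaces, {\it Bull. Amer. Math. Soc.} {\bf 12} (1985),
128--130.
\MS

\NI
[Gi] A.~Givental, Nonlinear generalization of the Maslov index, in
{\it Theory of Singularities and its Applications}, Adv. Soviet Math.
{\bf 1}, Amer. Math. Soc. 1990, pp.~71--103.
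\MS

\NI
[Gr] M.~Gromov, Pseudo holomorphic curves in symplectic manifolds,
{\it Invent. Math.} {\bf 82} (1985), 307--347.
\MS

\NI
[HZ] H.~Hofer and E.~Zehnder, {\it Symplectic Invariants and Hamiltonian
Dynamics}, Birkh\"auser 1994.
\MS

\NI
[LZ] R.~Leclercq and F.~Zapolsky, Spectral invariants for monotone
Lagrangians, {\it J. Topol. Anal.} {\bf 10} (2018), 627--700.
\MS

\NI
[M] J.~Moser, On the volume elements on a manifold,
{\it Trans. Amer. Math. Soc.} {\bf 120} (1965), 286--294.
\MS

\NI
[P] L.~Polterovich, Hofer's diameter and Lagrangian intersections,
{\it Int. Math. Res. Not.} (1998), no.~4, 217--223.
\MS

\NI
[R] P.~Rabinowitz, Periodic solutions of Hamiltonian systems,
{\it Comm. Pure Appl. Math.} {\bf 31} (1978), 157--184.
\MS

\NI
[Sc] M.~Schwarz, On the action spectrum for closed symplectically
aspherical manifolds, {\it Pacific J. Math.} {\bf 193} (2000), 419--461.
\MS

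\NI
[Sm] S.~Smale, Diffeomorphisms of the 2-sphere,
{\it Proc. Amer. Math. Soc.} {\bf 10} (1959), 621--626.
\MS

\NI
[V] C.~Viterbo, Symplectic topology as the geometry of generating
functions, {\it Math. Ann.} {\bf 292} (1992), 685--710.

\end{document}
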